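# Pure patterns of order 2 from degrees of ordinal terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wilken's theorem that pure patterns of resemblance of order 2 form a notation system for the proof-theoretic ordinal $1^\infty$ of $\Pi^1_1\text{-CA}_0$, with mutual elementary recursive order isomorphisms to notations based on Skolem hulling. The initial segment $1^\infty$ of $\mathcal R_2$ is built by one recursion on ordinal terms, and isominimal realizations are computed by one recursion on finite trees. No earlier analysis of patterns is used.

## 1. Introduction

Carlson's patterns of resemblance [3, 4] name ordinals by finite configurations of elementary substructures. Pure patterns of order 2 are the isomorphism types of finite substructures of $\mathcal R_2=(\mathrm{Ord};\le,\le_1,\le_2)$, where, by recursion on $\beta$,
$$\alpha\le_k\beta\iff(\alpha;\le,\le_1,\le_2)\preceq_{\Sigma_k}(\beta;\le,\le_1,\le_2).$$
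A finite substructure is *isominimal* if no other isomorphic substructure lies pointwise below it. The *core* is the union of the isominimal substructures. We write $\mathrm{lh}(x)$ and $\mathrm{lh}_2(x)$ for the greatest $y$ with $x\le_1y$ and $x\le_2y$, respectively.

Every pattern is a *respecting forest* [3]. This is a finite linear order with partial orders ${\le_2}\subseteq{\le_1}\subseteq{\le}$ such that $p\le q\le r$ and $p\le_1r$ imply $p\le_1q$, while $p\le_1q\le_1r$ and $p\le_2r$ imply $p\le_2q$. A *covering* is a strictly increasing map that preserves $\le_1$ and $\le_2$, but not necessarily their negations.

Wilken [12] proved the following.

1. Every respecting forest has an isomorphic copy in $\mathcal R_2$ that lies pointwise below all its coverings. This copy is closed under $\mathrm{lh}$ and $\mathrm{lh}_2$.
2. The core of $\mathcal R_2$ is $1^\infty$.
3. Hull notations and pattern notations of least cardinality are related by mutual elementary recursive order isomorphisms.
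4. Carlson's theorem [5] that respecting forests are well-quasi-ordered under coverings implies that $1^\infty$ is well-founded.

His proof rests on the ordinal arithmetic of [10, 7], the calculation of $\mathcal R_2$ by tracking chains in [8], and the revision of that calculation in [11]. It then adds a theory of closed sets of tracking chains and of base minimization. Carlson [4] obtains isominimal realizations abstractly for a variant of $\mathcal R_2$, and studies the structure of $\mathcal R_2$ in [6].

We prove all four statements from three basic facts about hull notations, (T1)–(T3) below. There are three simplifications. First, we describe the structure by uncollapsed terms, so that a change of base is an inclusion of sets; collapsing is needed only to compute the order type. Second, one truncation lemma yields both $\Sigma_1$- and $\Sigma_2$-reflection. Third, the least realization of a tree is read off from a value defined by three clauses, and its minimality excludes all further elementarity by a formal argument.

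Several ideas are taken from earlier work. Components and main lines come from Carlson and Wilken [8]. Our addresses are a form of their tracking chains, and our critical terms correspond to their indicator $\chi$. The degree $d$, the term $\bar\tau$ and the collapse $\pi$ are variants of operators of Wilken [10]. Naming an ordinal as the least one of a given degree above a bound is also the principle of Taranovsky's notations [9]. Reading labelled trees as collapsing terms is familiar from Buchholz [1]. Refuting elementarity by finite sets that cannot be moved down is Carlson's method [2, 3].

## 2. Preliminaries

### 2.1. Ordinal notations and degrees

Let $\Omega_0=1$ and $\Omega_i=\aleph_i$ for $i>0$. The system $T$ of [10] is the closure of $\{0\}$ under $+$ and the functions $\vartheta_i$, where $\vartheta_i$ applies to arguments below $\Omega_{i+2}$. Terms range over $T$. By a *$\vartheta_i$-subterm* we mean one that is not in the scope of any $\vartheta_j$ with $j<i$. Let $\alpha^{*i}$ be the largest $\vartheta_i$-subterm of $\alpha$, or $0$ if there is none. We use the following facts from [10, Sections 3 and 4]; see also [13, Section 2.1].

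- **(T1)** $\vartheta_i$ is injective, and its values are additive principal numbers in $[\Omega_i,\Omega_{i+1})$. The set $T\cap\Omega_1$ is the ordinal $1^\infty$.
- **(T2)** $\alpha^{*i}<\vartheta_i(\alpha)$. Moreover, $\vartheta_i(\alpha)<\vartheta_i(\gamma)$ if and only if either $\alpha<\gamma$ and $\alpha^{*i}<\vartheta_i(\gamma)$, or $\vartheta_i(\alpha)\le\gamma^{*i}$.
- **(T3)** $\vartheta_i(\alpha)$ is an epsilon number above $\Omega_i$ if and only if $\alpha\ge\Omega_{i+1}$. For $\eta<\Omega_{i+1}$ we have $\vartheta_i(\eta)=\Omega_i\omega^{\eta'}$. Here $\eta'=\eta+1$ if $\eta=\varepsilon+k$ with $\varepsilon>\Omega_i$ an epsilon number and $k<\omega$, and $\eta'=\eta$ otherwise.

Let $\mathbb P_i$ be the range of $\vartheta_i$; its elements have *level* $i$. Let $\mathbb E_i$ be the set of epsilon numbers above $\Omega_i$ in $\mathbb P_i$. We write $\mathrm{end}(\alpha)$ for the last summand of $\alpha$ in additive normal form.

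The *size* $|\alpha|$ is additive on normal forms, with $|0|=0$, $|\vartheta_i(0)|=1$, and $|\vartheta_i(\alpha)|=|\alpha|+2$ for $\alpha>0$. Then $|\alpha|\le|\omega^\alpha|$. If $\alpha=\gamma+\beta$, we call $\beta$ a *tail* of $\alpha$, and $|\beta|\le|\alpha|$.

Write $\tau\in\mathbb E_i$ as $\vartheta_i(\Delta+\eta)$, where $\Delta=\Delta(\tau)$ is a positive multiple of $\Omega_{i+1}$ and $\eta<\Omega_{i+1}$. Put
$$\tau^+=\vartheta_i(\Delta+\eta+1),\qquad H(\tau)=\{\alpha:\alpha^{*i}<\tau\}.$$
Then $H(\tau)\cap\Omega_{i+1}=T\cap\tau$. The set $H(\tau)$ is closed under composition and decomposition with respect to $+$, $\alpha\mapsto\omega^\alpha$, and $\vartheta_j$ for $j>i$.

Fix $i$ and $\Delta$, and put
$$g(\eta)=\vartheta_i(\Delta+\eta),\qquad C=\{\rho\in\mathbb E_i:\Delta(\rho)\ge\Delta,\ \rho>\Delta^{*i}\},\qquad C'=\{\rho\in C:\Delta(\rho)>\Delta\}.$$
By (T2), $g$ is strictly increasing, $g(\eta)>\eta$, and $C=\mathrm{ran}(g)\cup C'$. For $\rho\in C'$ we have $g(\eta)<\rho$ if and only if $\eta<\rho$.

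**Lemma 2.1.** *Let $\sigma<\Omega_{i+1}$, and let $\rho$ be its largest $\vartheta_i$-subterm in $C$. Put $\eta_0=0$ if there is none, $\eta_0=\eta+1$ if $\rho=g(\eta)$, and $\eta_0=\rho$ if $\rho\in C'$. Then $\eta_0\le\sigma$, and $g(\eta_0)$ is the least element of $C$ above $\sigma$.*

*Proof.* Every $\vartheta_i$-subterm $s=\vartheta_i(\alpha)$ of $\sigma$ is below $g(\eta_0)$, by induction on $s$. This is clear if $s\in C$ or $s\le\Delta^{*i}$. Otherwise $\alpha<\Delta$, and (T2) applies. Thus $\sigma<g(\eta_0)$. Conversely, $g(\eta)\le\rho\le\sigma$ for $\eta<\eta_0$, and any element of $C'$ below $g(\eta_0)$ is at most $\eta_0\le\sigma$. ∎

Taking $\Delta=\Delta(\tau)$, we obtain for $\tau,\rho\in\mathbb E_i$:
$$\tau<\rho\ \text{ and }\ \Delta(\tau)\le\Delta(\rho)\ \Longrightarrow\ \tau^+\le\rho,\tag{2.1}$$
$$\tau\le\sigma<\tau^+\ \Longrightarrow\ \tau\text{ is a subterm of }\sigma.\tag{2.2}$$
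Taking $\Delta=\Omega_{i+1}$, we see that there is a greatest element of $\mathbb E_i\cup\{0\}$ not exceeding $\sigma$, and that it is $0$ or a subterm of $\sigma$. We denote it by $\varepsilon(\sigma)$.

**Definition 2.2.** The *degree* of $\sigma=\Omega_i\omega^A\in\mathbb P_i\setminus\mathbb E_i$ is $d(\sigma)=A$. The degree of $\tau=g(\eta)\in\mathbb E_i$ is $d(\tau)=\Delta+\zeta$, where $\zeta=0$ if $\eta\in C'\cup\{0\}$, and $\omega^\zeta=\mathrm{end}(\eta)$ otherwise.

In the first case $d(\sigma)<\sigma$, and in the second $d(\tau)\in H(\tau)$. The degree always has smaller size than the term.

**Lemma 2.3.**

*(a) For $\Omega_{i+1}\le A<\Omega_{i+2}$ and $\sigma<\Omega_{i+1}$ there is a least $\tau\in\mathbb E_i$ with $\tau>\sigma$, $A\in H(\tau)$ and $d(\tau)\ge A$. We call it $N_i(A,\sigma)$. Its degree is exactly $A$.*

*(b) For $\tau\in\mathbb E_i$ there is $\bar\tau\in\mathbb P_i\cup\{0\}$ with $d(\tau)^{*i}\le\bar\tau<\tau$, $|\bar\tau|<|\tau|$, and $\tau=N_i(d(\tau),\bar\tau)$.*

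*(c) The operations $N_i$, $d$, $\tau\mapsto\bar\tau$ and $\tau\mapsto\tau^+$ are elementary recursive. On level $i$ they preserve $H(\rho)$ for every $\rho\in\mathbb E_j$ with $j<i$.*

*Proof.* (a) Write $A=\Delta+\zeta$ with $\zeta<\Omega_{i+1}$. We may assume $\sigma\ge A^{*i}$. All candidates lie in $C$. Take $\eta_0$ from Lemma 2.1. It is zero, a successor, or in $C'$, so $g(\eta_0)$ has degree $\Delta$. This settles the case $\zeta=0$.

If $\zeta>0$, let $\eta=\eta_0+\omega^\zeta$. Then $\eta\notin C'$. For otherwise $\eta=\zeta\le\sigma<g(\eta_0)$, which gives $\eta\le\eta_0$. So $g(\eta)$ has degree $A$, while $g(\eta')$ has smaller degree for $\eta_0\le\eta'<\eta$. An element of $C'$ above $\sigma$ exceeds $\eta_0$ and $\zeta$, hence $\eta$, hence $g(\eta)$. Thus $g(\eta)$ is as required.

(b) Let $\tau=g(\eta)$. Put $\beta=\eta$ if $\eta\in C'\cup\{0\}$. Otherwise put $\beta=g(\eta^-)$, where $\eta^-$ is $\eta$ without its last summand. Let $\bar\tau=\max(\beta,d(\tau)^{*i})$. Values of $g$ between $\bar\tau$ and $\tau$ have smaller degree than $\tau$. Elements of $C'$ above $\bar\tau$ exceed $\eta$, hence $\tau$.

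(c) This is visible from the formulas. ∎

### 2.2. Contexts and collapsing

**Definition 2.4.** A *context* is a sequence $c=(\tau_0,\dots,\tau_{n-1})$, $n\ge0$, with $\tau_j\in\mathbb E_j$ and $\tau_j\in H(\tau_k)$ for $k<j$. Its length is $|c|=n$. We put
$$T_c=T\cap\Omega_{n+1}\cap\bigcap_{j<n}H(\tau_j).$$
For $\sigma\in\mathbb P_n\cap T_c$ let $c^\sigma$ be the extended context $c\sigma$ if $\sigma\in\mathbb E_n$, and $c$ otherwise. In both cases $d(\sigma)\in T_{c^\sigma}$.

The next lemma is used only in Subsection 3.3.

**Lemma 2.5.** *For $\tau\in\mathbb E_n\cap T_c$, $n=|c|$, there is an additive order isomorphism $\pi:T_{c\tau}\to T_c$, elementary in $\tau$ and its argument, whose inverse does not increase size. It satisfies $\pi(d(\tau))<\tau^+$, and $\pi(z^+)\le\tau^+$ for all $z\in\mathbb E_{n+1}\cap T_{c\tau}$ with $z\le d(\tau)$.*

*Proof.* For $\eta<\Omega_{n+1}$ and positive multiples $\Delta<\Omega_{n+2}$ of $\Omega_{n+1}$ put
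$$\vartheta^\tau(0)=\tau,\qquad\vartheta^\tau(1+\eta)=\vartheta_n(\tau+\eta),\qquad\vartheta^\tau(\Delta+\eta)=\vartheta_n(\Delta+\eta_0+\eta),$$
where $\eta_0$ is given by Lemma 2.1 for $\Delta$ and $\sigma=\tau$. This is a bijection onto $\{\sigma\in\mathbb P_n:\sigma\ge\tau\}$. The inserted summands are at most $\tau$. Hence (T2) shows that $\alpha^{*n}<\vartheta^\tau(\alpha)$, and that $\alpha<\gamma$ and $\alpha^{*n}<\vartheta^\tau(\gamma)$ imply $\vartheta^\tau(\alpha)<\vartheta^\tau(\gamma)$.

Define $\pi$ on $H(\tau)$ by fixing terms below $\Omega_{n+1}$, acting on sums termwise, and replacing $\vartheta_{n+1}$ by $\vartheta^\tau$ and $\vartheta_{j+1}$ by $\vartheta_j$ for $j>n$. For $j\ge n$, the outermost $\vartheta_j$-subterms of $\pi\alpha$ are the images of the outermost $\vartheta_{j+1}$-subterms of $\alpha$, together with terms below $\tau$ if $j=n$. By induction on size, each alternative of (T2) therefore passes to the images, and $\pi$ is strictly increasing.

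Removing the inserted summands shows that $\pi$ is onto $T$ and that $\pi^{-1}$ does not increase size. Also $|\pi\alpha|\le|\alpha|(|\tau|+3)$. As the inserted summands lie in $T_c$, the map takes $T_{c\tau}$ onto $T_c$.

We claim that $\pi\beta<\rho$ whenever $j\ge n$, $\tau<\rho=\vartheta_j(\gamma)\in\mathbb E_j$, $\beta\in H(\tau)$ and $\beta\le\gamma$. Use induction on $|\beta|$. Sums and terms below $\Omega_{j+1}$ are immediate, so let $\beta=\vartheta_{j+1}(\delta)$. Then $\pi\delta<\beta\le\gamma$: this is trivial if $\delta<\Omega_{j+2}$, and is otherwise the induction hypothesis with $\beta$ in place of $\rho$. The induction hypothesis for $\delta^{*(j+1)}$ gives $(\pi\delta)^{*j}<\rho$. Inserting a summand $\le\tau$ preserves both inequalities, so (T2) yields $\pi\beta<\rho$.

With $\rho=\tau^+$ we obtain $\pi(d(\tau))<\tau^+$. For $z$ as in the statement we get $\tau<\pi z<\tau^+$. Now (2.1), used twice, gives $\Delta(\pi z)<\Delta(\tau)$ and $\pi(z^+)=(\pi z)^+\le\tau^+$. ∎

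Composing these maps gives an elementary additive order isomorphism $o_c:T_c\to1^\infty$ whose inverse does not increase size.

### 2.3. Forests

**Definition 2.6.** A *forest* is a well-order with relations $\le_1,\le_2$ satisfying the axioms for respecting forests, together with a function $\lambda$ into $\omega$ such that
$$x\le_1y\Rightarrow\lambda(x)\ge\lambda(y),\qquad x\le_2y\Rightarrow\lambda(x)=\lambda(y).$$
*Embeddings* preserve $\lambda$, the relations, and their negations. *Coverings* $h$ are required to satisfy $\lambda(h(x))\ge\lambda(x)$.

One should think of $\lambda(x)$ as the number of $<_2$-predecessors of $x$ outside the forest. Respecting forests are the finite forests with $\lambda=0$. A *tree* is a forest with a $\le_1$-least point, its root. A *sum* of forests is their concatenation, with no relations $\le_1,\le_2$ between different summands.

If $\lambda\le i+1$ on $G$, the tree $\mathrm{root}_i(G)$ is formed as follows. Add a first point $r$ with $\lambda(r)=i$. Let $r<_1y$ for all $y\in G$, and $r<_2y$ exactly when $\lambda(y)=i+1$. Then replace $\lambda$ by $\min(\lambda,i)$. Every finite forest is a sum of trees, and every tree is uniquely of the form $\mathrm{root}_i(G)$.

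## 3. Components and main lines

### 3.1. The structure

For $B>0$ form the sequence $\sigma_0=\mathrm{end}(B)$, $\sigma_{k+1}=\mathrm{end}(d(\sigma_k))$. Sizes decrease, so it stops at a term $\Omega_j$, of degree $0$. For $n\ge1$ we call $B<\Omega_{n+1}$ *$n$-critical* if all $\sigma_k$ have level at least $n$ and the last one is $\Omega_n$.

**Definition 3.1.** For $A\in T_c$ let
$$F_c(A)=\sum_{\xi\in T_c,\ 0<\xi\le A}K_c(\mathrm{end}(\xi)).$$
The summands are the *components*, and $\xi$ is the *index* of its component. Define $F_c({<}A)$ in the same way, using $\xi<A$.

If $\sigma\in T_c$ has level $i<|c|$, put $K_c(\sigma)=K_{c\restriction i}(\sigma)$. If $\sigma$ has level $i=|c|$, then $K_c(\sigma)$ is a sequence of *blocks*.

- The *final block* is $\mathrm{root}_i(F_{c^\sigma}(d(\sigma)))$. Its *bound* is $d(\sigma)$.
- If $\sigma\in\mathbb E_i$, the final block is preceded by one block for each *index* $\mu=\omega^{B_1}+\dots+\omega^{B_k}$, in increasing order. Here $k\ge1$, and $B_1\ge\dots\ge B_k$ are $(i+1)$-critical elements of $T_{c\sigma}$ not exceeding $d(\sigma)$. This block is $\mathrm{root}_i(F_{c\sigma}(B_k))$ with its last point, the *stub*, deleted. Its *bound* is $B_k$.
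- A point is $<_1$ the points of later blocks exactly if it was $<_1$ the stub of its own block. No relation $<_2$ holds between different blocks.

The roots of the blocks form the *main line*. The root of the final block is the *top*. Finally, $\mathcal M=F_{()}({<}\Omega_1)$.

To see that this recursion is well-founded, put $\theta^k_j=\vartheta_j(\vartheta_{j+1}(\cdots\vartheta_k(0)\cdots))$. By (T2), a term of level $j$ containing only $\vartheta_l$ with $l<k$ is below $\theta_j^k$. Also by (T2),
$$\sigma\in\mathbb P_j\ \text{ and }\ \sigma<\theta^k_j\ \Longrightarrow\ j<k\ \text{ and }\ d(\sigma)<\theta^k_{j+1}.\tag{3.1}$$
A recursive call either lowers one entry of the sequence $c\sigma$ and discards the later entries, or appends an entry $\le d(\sigma)$. By (3.1) the lengths stay bounded, so there is no infinite chain of calls.

Every point has a finite *address*, listing the components and blocks through which it is reached. Being an address, the three relations, and $\lambda$ are all decided by elementary recursions along addresses.

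**Lemma 3.2.** *Let $c=(\tau_0,\dots,\tau_{n-1})$.*

*(a) $F_c(A)$ is a forest, and $K_c(\sigma)$ is a tree on which $\lambda$ is at most the level of $\sigma$. Every point $x$ has finitely many $<_2$-predecessors, and $\mathrm{lh}(x)$ exists.*

*(b) If the entries of $c$ are increased, then $F_c(A)$ and $K_c(\sigma)$ embed into the new structures by inclusion of addresses.*

*(c) A point of $F_c(A)$ with $\lambda=j<n$ lies in a copy of some $K_c(\sigma)$ with $\sigma\in\mathbb P_j\cap\tau_j$. This copy is closed under $\le_1$-successors, and the point has a shorter address in it.*

*(d) Let $n\ge1$ and $B>0$. Then $B$ is $n$-critical if and only if the last point of $F_c(B)$ has $\lambda=n$ and no $<_2$-predecessor. In that case this point is a component with index $\xi+\Omega_n$ in a copy of some $F_{c'}(A)$, where $c'$ extends $c$.*

*Proof.* For (d), the last point is reached through the final blocks of the components for $\sigma_0,\sigma_1,\dots$, so its $\lambda$ is the least level in this sequence. If all levels are at least $n$, then all contexts met extend $c$. The point then has a $<_2$-predecessor exactly if the last level exceeds $n$.

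The other parts follow by induction along addresses. For (a), note that by (d) the $<_1$-predecessors of a stub have the largest possible $\lambda$. For (c), if the component of the point has level $j$, take that component. Otherwise the point lies inside a block, and the induction hypothesis applies. None of the points in the resulting copy is $\le_1$ the stub, since the stub has larger $\lambda$. ∎

Let $\tau\in\mathbb E_i\cap T_c$ with $i=|c|$. We record two features of $K_c(\tau)$.

*Runs.* By (d), each stub is immediately preceded by a copy of $F_{c\tau}({<}\Omega_{i+1})=F_c({<}\tau)$, which we call the *run* of the block. For each principal $\sigma<\tau$ in $T_c$, copies of $K_c(\sigma)$ are cofinal in the run. A point before the run stands in the same relations to the run as to the later blocks.

*Shifts.* For an index $\mu$, the map $\nu\mapsto\mu+\nu$ preserves bounds. It induces an isomorphism of $K_c(\tau)$ with its part after block $\mu$, fixing the final block. The first block is $\mathrm{root}_i(F_c({<}\tau))$, so $K_c(\tau)\cong\mathrm{root}_i(F_c(\tau))$. Consequently
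$$K_c(\Omega_i\omega^A)\cong\mathrm{root}_i(F_c(A))\quad\text{for all }A\in T_c.\tag{3.2}$$

### 3.2. Truncation and reflection

**Lemma 3.3 (Truncation).** *Let $Y$ be a finite nonempty set with maximum $b$.*

*(a) If $Y\subseteq F_c(A)$, there are $A'\le A$ in $T_c$ and an embedding $F_c(A')\to F_c(A)$ whose range contains $Y$ and has maximum $b$.*

*(b) If $Y\subseteq K_c(\sigma)$, there are $\sigma'\le\sigma$ in $T_c$, of the same level, and such an embedding $K_c(\sigma')\to K_c(\sigma)$.*

*If $b$ is not the last point, then $A'<A$, respectively $\sigma'<\sigma$.*

*Proof.* The final assertion is automatic, since a well-order does not embed into a proper initial segment of itself. We prove (a) and (b) by induction along Definition 3.1.

(a) Let $b$ lie in the component with index $\xi+\sigma$, where $\sigma$ is principal. Apply (b) to the part of $Y$ in this component. Choose $\eta<\sigma$ in $T_c$ such that the rest of $Y$ lies in components with index at most $\xi+\eta$. Put $A'=\xi+\eta+\sigma'$, and extend the embedding by the identity on indices below $A'$.

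(b) We may assume that $\sigma$ has level $i=|c|$ and that $b$ is not the last point. Let $x_1<\dots<x_m$ be the roots of the blocks that meet $Y$, with bounds $D_k$. By downward induction on $k$ we find $\sigma_k<\sigma$ and an embedding $\varphi_k:K_c(\sigma_k)\to K_c(\sigma)$. Its range will contain $Y\cap[x_k,b]$, have maximum $b$, and lie after the block of $x_{k-1}$ if $k>1$. Then $\varphi_1$ is as required.

*Step 1.* We find $A<D_k$ and an embedding $\psi$ of $\mathrm{root}_i(F_{c^\sigma}(A))$ into $K_c(\sigma)$ that sends the root to $x_k$, and whose range contains $Y\cap[x_k,b]$ and has maximum $b$.

For $k=m$, apply (a) to $F_{c^\sigma}(D_m)$; take $A=0$ if $b=x_m$.

For $k<m$, choose a copy $K'$ of $K_c(\sigma_{k+1})$ in the run of the block of $x_k$, above all points of $Y$ in that block. On the part of the block up to the end of $K'$, let $\chi$ be the identity before $K'$ and $\varphi_{k+1}$ on $K'$. By the property of runs, $\chi$ is an embedding. Apply (a) in $F_{c^\sigma}(D_k)$ to $\chi^{-1}[Y]\setminus\{x_k\}$, and compose with $\chi$.

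*Step 2.* If $A<\Omega_{i+1}$, put $\sigma_k=\Omega_i\omega^A<\sigma$. By (3.2), we may take $\varphi_k=\psi$.

Otherwise $\sigma\in\mathbb E_i$. Put $\sigma_k=N_i(A,\rho)$, where $\rho\in T_c\cap\sigma$ is so large that the finitely many addresses in $\psi^{-1}[Y]$ belong to $\mathrm{root}_i(F_{c\sigma_k}(A))$. Since $A<d(\sigma)$, Lemma 2.3(a) gives $\sigma_k<\sigma$.

On the final block of $K_c(\sigma_k)$ let $\varphi_k$ be $\psi$. Map the block with index $\nu$ by inclusion into the block with index $\mu+\nu$, where $\mu$ is the index of the block of $x_{k-1}$, or $0$ if $k=1$. These blocks precede $x_k$: either $x_k$ is the top, or its index exceeds $\mu$ and ends in $\omega^{D_k}>\nu$. Thus $\varphi_k$ is an embedding. ∎

**Corollary 3.4 (Folding).** *Let $Z\subseteq K_c(\tau)$ be finite and omit the last point. Let $S$ be an initial segment of $K_c(\tau)$ that ends with a non-final block. Then some embedding of $Z$ into $S$ fixes $Z\cap S$.*

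*Proof.* By Lemma 3.3, $Z\setminus S$ embeds into some $K_c(\sigma')$ with $\sigma'<\tau$. Take a copy of $K_c(\sigma')$ above $Z\cap S$ in the run of that block. ∎

**Theorem 3.5.** *Let $a<_1b$ in $F_c(A)$, and let $Z$ be a finite set of points below $b$.*

*(a) There is an embedding $j$ of $Z$ into the points below $a$ that fixes the points of $Z$ below $a$.*

*(b) If $a$ is the greatest $<_2$-predecessor of $b$, then $j$ can be chosen with the following property. For every finite $Z'\supseteq j[Z]$ below $a$, the map $j^{-1}$ extends to an embedding of $Z'$ into the points below $b$.*

*Proof.* We use induction along Definition 3.1. The points $a,b$ lie in one component $K=K_c(\sigma)$, with index $\xi+\sigma$ and level $i$. Assume $i=|c|$ in the notation for $K$.

Suppose first that $a$ is not on the main line. If $b$ is in the same block, as it must be in (b), apply the induction hypothesis inside this block and extend by the identity. This is legitimate because the relations of earlier points to the block depend only on $\lambda$. If $b$ is in a later block, then $a$ is $<_1$ the stub of its block. Fold $Z\cap K$ into the segment ending with this block, and apply the induction hypothesis with the stub in place of $b$.

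Now let $a$ be on the main line.

(a) If $a$ is the first point of $K$, then by Lemma 3.3 the set $Z\cap K$ embeds into some $K_c(\sigma')$ with $\sigma'<\sigma$. Move it to a component with index $\xi+\eta+\sigma'$, where $\eta<\sigma$ is large. Otherwise fold $Z\cap K$ into a segment that ends before $a$ and contains all points of $Z\cap K$ below $a$.

(b) Let $D$ be the bound of the block of $a$. In $F_{c\sigma}(D)$ the point $b$ has $\lambda=i+1$ and no $<_2$-predecessor. Lemma 3.3 gives $B\le D$ and an embedding $\varphi:F_{c\sigma}(B)\to F_{c\sigma}(D)$ that sends the last point to $b$ and whose range contains $Z\cap(a,b)$. By Lemma 3.2(d), $B$ is critical. Moreover $B<D$ unless $a$ is the top.

Hence blocks with bound $B$ are cofinal below $a$. Choose one, with root $a'$, above all points of $Z$ below $a$. Let $S$ be the initial segment of $F_c(A)$ ending with this block. Define $\psi$ on $S$ to be the identity below $a'$, to send $a'$ to $a$, and to be $\varphi$ after $a'$. This is an embedding into the points below $b$, and its range contains $Z$.

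Put $j=\psi^{-1}{\restriction}Z$. Given $Z'$, fold it into $S$ and apply $\psi$. ∎

Write $\mathcal M{\restriction}a$ for the substructure of points below $a$.

**Corollary 3.6.** *If $a\le_kb$ in $\mathcal M$, then $\mathcal M{\restriction}a\preceq_{\Sigma_k}\mathcal M{\restriction}b$.*

*Proof.* For $k=1$ this is Theorem 3.5(a). For $k=2$ we may assume, by transitivity, that $a$ is the greatest $<_2$-predecessor of $b$. Let $\bar y$ witness $\exists\bar y\forall\bar z\,\phi$ in $\mathcal M{\restriction}b$, with parameters below $a$. Apply Theorem 3.5(b) to $\bar y$ and the parameters. Then $j(\bar y)$ is a witness in $\mathcal M{\restriction}a$, since a counterexample $\bar z$ could be carried back. The other direction follows from $\Sigma_1$-elementarity. ∎

### 3.3. The order type

Let $n=|c|$. For $y\in T_c$ put
$$u_c(y)=\mathrm{otyp}\,F_c({<}\Omega_n\omega^y),\qquad\gamma_c=u_c(0)+1.$$
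Thus $\gamma_{()}=1$ and $\gamma_{c\tau}=u_c(\tau)+1$. The function $u_c$ is continuous on $T_c$, and $u_c(y+1)=\mathrm{otyp}\,F_c(\Omega_n\omega^y)\cdot\omega$. Hence there are unique ordinals $w_c(z)\ge1$ such that
$$u_c(y)=\gamma_c\,\omega^{s_c(y)}\quad\text{for }y>0,\qquad\text{where }s_c(y)=\sum_{z\in T_c\cap y}w_c(z).$$

If $z\notin\mathbb E_n$, then $w_c(z)=1$. This is clear for $z=0$. For $z>0$ it holds because the component $\mathrm{root}_n(F_c(z))$ has order type at most $u_c(z)$. So for $0<y\notin\mathbb E_n$,
$$s_c(y)=s_c(\varepsilon(y)+1)+o_c(y'),\qquad\text{where }y=\varepsilon(y)+1+y'.\tag{3.3}$$

Now let $\tau\in\mathbb E_n\cap T_c$ and $\Omega=\Omega_{n+1}$. The $(n+1)$-critical terms are multiples of $\Omega$, and they include all $\Omega(y+1)$. Their increasing enumeration $B_y$ is therefore as follows. Write $y=\kappa+k$, with $\kappa$ zero or a limit and $k<\omega$. Then $B_y=\Omega y$ if $\Omega\kappa$ is critical, and $B_y=\Omega(y+1)$ otherwise. We have $B_y\in T_{c\tau}$ if and only if $y\in T_{c\tau}$.

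Let $m_\tau$ be the least $y$ with $B_y>d(\tau)$. If $\Delta(\tau)=\Omega q$, then $m_\tau$ is $q$ or $q+1$.

**Lemma 3.7.** *For $0<y\le m_\tau$ in $T_{c\tau}$, the blocks of $K_c(\tau)$ with index below $\omega^{B_y}$ have total order type $u_{c\tau}(y)$. Moreover, $w_c(\tau)=s_{c\tau}(m_\tau+1)$.*

*Proof.* Write $u=u_{c\tau}$. Suppose that $y>0$, that $D\le\Omega(y+1)$, and that $D\ge y$ if $y\in\mathbb E_{n+1}$. Then
$$(u(y)+\mathrm{otyp}\,F_{c\tau}(D))\cdot\omega=u(y+1).\tag{3.4}$$
Here $\le$ follows from $D<\Omega\omega^{y+1}$. For $\ge$, use $u(y+1)=u(y)\omega$ if $y\notin\mathbb E_{n+1}$, and $D\ge\Omega\omega^y$ otherwise.

The blocks with index below $\omega^{B_{y+1}}$ consist of $\omega$ copies of those with index at most $\omega^{B_y}$. So the first assertion follows by induction on $y$. The case $y=1$ is immediate, limits follow by continuity, and the successor step is (3.4) with $D=B_y$.

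Finally, (3.4) with $y=m_\tau$ and $D=d(\tau)$ gives
$$u_c(\tau+1)=\mathrm{otyp}\,K_c(\tau)\cdot\omega=u(m_\tau+1)=u_c(\tau)\,\omega^{s_{c\tau}(m_\tau+1)}.\qquad∎$$

**Lemma 3.8.** *Let $n=|c|$.*

*(a) For $\tau\in\mathbb E_n\cap T_c$ we have $s_c(\tau)=s_c(\bar\tau+1)+o_c(\tau)$ and $w_c(\tau)<o_c(\tau^+)$.*

*(b) If $a<1^\infty$ and $s_c(y)\le a<s_c(y+1)$, then $|y|\le2|a|+1$.*

*Proof.* We begin with an observation. Let $\rho\le y$ be in $T_c$, and let $\gamma>o_c(y)$ be additive principal. Suppose that every $z\in\mathbb E_n\cap T_c\cap(\rho,y]$ satisfies the equation in (a) and $w_c(z)<\gamma$. Then
$$s_c(y+1)<s_c(\rho+1)+\gamma.\tag{3.5}$$
This follows by induction on $y$. Indeed, for $y>\rho$, that equation or (3.3) gives $s_c(y+1)\le s_c(y''+1)+o_c(y)+w_c(y)$ for some $y''<y$.

(a) Use induction along the well-founded order on sequences $c\tau$ from Subsection 3.1. If $z\in\mathbb E_n\cap T_c$ and $\bar\tau<z<\tau$, then $d(z)<d(\tau)$ by Lemma 2.3(b). So $z^+\le\tau$ by (2.1), and $w_c(z)<o_c(\tau)$. Now (3.5), with $\rho=\bar\tau$ and all $y\in T_c\cap[\bar\tau,\tau)$, gives $s_c(\tau)\le s_c(\bar\tau+1)+o_c(\tau)$. The reverse inequality is trivial.

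Next apply (3.5) in the context $c\tau$, with $\rho=0$, $y=m_\tau$ and $\gamma=o_c(\tau^+)$. Its hypotheses hold by Lemma 2.5 and the induction hypothesis, since $m_\tau\le d(\tau)+1$. By Lemma 3.7, the conclusion is $w_c(\tau)<o_c(\tau^+)$.

(b) Let $\rho=\varepsilon(y)$. If $\rho=0$, then $a=o_c(y)$, so $|y|\le|a|$. Otherwise (a) and (3.3) give $a=s_c(\bar\rho+1)+a'$ with $o_c(\rho)\le a'<o_c(\rho^+)$. By (2.2), $\rho$ is a subterm of $o_c^{-1}(a')$, so $|\rho|\le|a|$. If $y=\rho+1+y'$, then $a=s_c(y)$ has the tail $o_c(y')$, so $|y'|\le|a|$. ∎

**Theorem 3.9.** *$\mathcal M$ has order type $1^\infty$. The map from addresses to terms for their positions is elementary recursive, and so is its inverse.*

*Proof.* Equation (3.3) and Lemmas 3.7 and 3.8(a) compute $s_c$ and $w_c$ by recursion on size. For $w_c(\tau)$, note that $\varepsilon(m_\tau+1)=\varepsilon(d(\tau))$ is smaller in size than $\tau$. This gives $u_c$.

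The order type of $F_c(A)$ is the sum of those of $F_c(\sigma)$ over the summands $\sigma$ of $A$. We have $F_c(\sigma)=F_c({<}\sigma)+K_c(\sigma)$. The tree $K_c(\sigma)$ consists of its final block, preceded, if $\sigma$ is an epsilon term of level $|c|$, by a segment of type $u_{c\sigma}(m_\sigma)$. So these order types are also computed by recursion on size.

The position of an address is a finite sum of such order types, obtained by splitting each index into its summands. All these recursions have elementary depth and combine values of the maps $o_c$ by ordinal arithmetic. Hence positions are elementary and lie below $1^\infty$. Since $\mathcal M$ has $1^\infty$ many components, its order type is $1^\infty$.

For the inverse it suffices to bound the address of the point at position $\alpha$ elementarily in $|\alpha|$, and then to search. Consider a summand of an index in this address. It has the form $\Omega_{|c|}\omega^y$ or $\omega^{B_y}$, with $y\in T_c$ for the appropriate context $c$. Let $\beta$ be the position of the point counted from the end of the component or block named by the preceding summands of that index. If there are none, count from the start of the structure in which the index is taken. Then $\beta$ is a tail of $\alpha$.

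If $y>0$, then $u_c(y)\le\beta<u_c(y+1)$. So the leading exponent of $\beta$ has a tail $a$ with $s_c(y)\le a<s_c(y+1)$, and Lemma 3.8(b) gives $|y|\le2|\alpha|+1$. This bounds the size of every summand. By (3.1) it also bounds the lengths, and hence the number, of the contexts that occur.

Finally, the context, the form of the summand, and $\beta$ determine the rest of the address. So no such triple occurs twice, which bounds the number of summands. ∎

## 4. Isominimal realization

For a point $u$ of a finite forest $f$, let $f_u$ be the tree $\{y:u\le_1y\}$. Call $u$ an *entry* if $\lambda(w)>\lambda(u)$ for all $w<_1u$. Distinct entries with the same $\lambda$ have disjoint trees.

**Definition 4.1.** The *value* $v$ of a finite forest is the ordinal sum of the values of its trees. Let $t=\mathrm{root}_i(f)$, and let $U$ be the set of entries of $f$ with $\lambda=i$. We say that $t$ *continues in* $u\in U$ if the following hold.

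- $f_u$ contains the last point of $f$.
- $\tau=v(f_u)$ lies in $\mathbb E_i$ and exceeds $v(f_w)$ for all other $w\in U$.
- $v(f^\circ)\le d(\tau)$, where $f^\circ$ arises from $f$ by replacing $f_u$ with a single point having $\lambda=i+1$. This point has the $<_1$-predecessors of $u$ and no $<_2$-predecessor.

With $\max\emptyset=0$, put
$$v(t)=\begin{cases}v(f_u)&\text{if }t\text{ continues in }u,\\ \Omega_i\,\omega^{v(f)}&\text{if }t\text{ does not continue and }v(f)<\Omega_{i+1},\\ N_i\big(v(f),\max_{w\in U}v(f_w)\big)&\text{otherwise.}\end{cases}$$
The *head* of $t$ is the head of $f_u$ in the first case, and the root of $t$ otherwise.

Thus $v(t)\in\mathbb P_i$, and the head has $\lambda=i$. If $v(f)<\Omega_{i+1}$, then $t$ continues exactly when $v(f)\in\mathbb E_i$, and in either case $v(t)=\Omega_i\omega^{v(f)}$. Hence $d(v(t))=v(f)$ whenever $t$ does not continue.

Call $f$ *$c$-admissible* if $\lambda\le|c|$ on $f$ and $v(f_u)<\tau_j$ for every entry $u$ with $\lambda(u)=j<|c|$.

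**Lemma 4.2.** *If $\tau\in\mathbb E_j$ exceeds $v(f_u)$ for all entries $u$ with $\lambda(u)=j$, then $v(f)\in H(\tau)$. In particular, $v(f)\in T_c$ if $f$ is $c$-admissible.*

*Proof.* It suffices to treat a tree $\mathrm{root}_i(f)$. The case $i\le j$ is immediate. If $i>j$, the hypothesis passes to $f$ and to $f_w$ for $w\in U$. Use induction and Lemma 2.3(c). ∎

**Lemma 4.3.** *Every $c$-admissible finite forest $f$ has a canonical embedding $e_f$ into $F_c(v(f))$, and every $c$-admissible finite tree $t$ has one into $K_c(v(t))$. These embeddings send the last point to the last point, and their ranges are closed under $\mathrm{lh}$ and $\mathrm{lh}_2$. The addresses of the image points are elementary in the forest and independent of $c$.*

*Proof.* If $f=t_1+\dots+t_m$, embed $t_k$ canonically into the component with index $v(t_1)+\dots+v(t_k)$.

Let $t=\mathrm{root}_i(f)$ and $\sigma=v(t)$; we may assume $|c|=i$. If $t$ does not continue, then $f$ is $c^\sigma$-admissible and $v(f)=d(\sigma)$. Send the root to the top, and embed $f$ canonically into the final block.

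If $t$ continues in $u$, then $f^\circ$ is $c\sigma$-admissible. Its embedding preserves the last point, so $B=v(f^\circ)$ is critical by Lemma 3.2(d). Send the root, and $f\setminus f_u$ by means of $e_{f^\circ}$, to the block with index $\omega^B$. The new point of $f^\circ$ corresponds to the stub. Embed $f_u$ canonically into $K_c(\sigma)$ and shift it by $\omega^B$.

These maps are embeddings by Definition 3.1. Preservation of the last point and closure under $\mathrm{lh}$ follow by induction.

For $\mathrm{lh}_2$ we check the following along the recursion. If $y$ is not in the range and $e(x)$ is the next point that is, then $\lambda(y)\le\lambda(x)$. The inequality is strict if $x$ has neither a $<_1$-successor nor a $<_2$-predecessor.

Indeed, the components skipped before $t_k$ have the form $K_c(\sigma')$ with $\sigma'<v(t_k)$, and $v(t_k)=\Omega_{\lambda(x)}$ if $t_k$ is a single point $x$. Inside $K_c(\sigma)$, the points in gaps before the image of the root or of $u$ have $\lambda\le i$, and such gaps occur only if that point has a $<_1$-successor. All other gaps are inherited.

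Apply this to $f$ or $f^\circ$. A point with $\lambda=i+1$ in the block of the root is then at or before a point of the range with $\lambda=i+1$ other than the stub. So $\mathrm{lh}_2$ of the image of the root is in the range. The remaining points are covered by the induction hypothesis. ∎

**Lemma 4.4.** *For $A\in T_c$ one can find, elementarily, a $c$-admissible forest $f$ with $v(f)=A$. Given also a point $y\in F_c(A)$, one can arrange that $y\in\mathrm{ran}(e_f)$. The same holds for trees and $K_c(\sigma)$.*

*Proof.* Use recursion on the length of the address of $y$, counted as zero if no point is prescribed, and then on the size of the term.

For $F_c(A)$, write $A=\sigma_1+\dots+\sigma_m$ with principal summands, not necessarily decreasing, such that one partial sum is the index of the component of $y$. Take the sum of suitable trees.

For $K_c(\sigma)$, with $\sigma$ of level $i=|c|$, suppose first that $y$ is absent or in the final block. Take a suitable $c^\sigma$-admissible $f$ with $v(f)=d(\sigma)$. If $\sigma\notin\mathbb E_i$, use $\mathrm{root}_i(f)$.

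If $\sigma\in\mathbb E_i$, modify $f$ first. Just before its first tree whose root has $\lambda=i+1$, insert a copy of each $f_w$, $w\in U$, and a $c$-admissible tree of value $\bar\sigma$ if $\bar\sigma>0$. The inserted values are absorbed, so neither $v(f)$ nor the images of the old points change. Now $\mathrm{root}_i(f)$ does not continue, because of the copies. Its value is $N_i(d(\sigma),\rho)$ for some $\rho\in[\bar\sigma,\sigma)$, which is $\sigma$.

Finally, let $y$ lie in the block with index $\omega^{B_1}+\dots+\omega^{B_k}$. Take $c\sigma$-admissible forests $f_l$ of value $B_l$, where $f_k$ accounts for $y$, and a $c$-admissible tree $t_{k+1}$ of value $\sigma$. By Lemmas 3.2(d) and 4.3, the last point of $f_l$ has $\lambda=i+1$ and no $<_2$-predecessor. For $l=k,\dots,1$, replace that point by $t_{l+1}$ and apply $\mathrm{root}_i$, obtaining $t_l$. Each $t_l$ continues in the root of $t_{l+1}$, and $t_1$ is as required. ∎

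We turn to minimality. We use the following fact, which is immediate by induction on $k$.

$(*)$ Let $\xi_1\le\dots\le\xi_m$ be nonzero ordinals, and let $\rho_k\le\mathrm{end}(\xi_k)$ be additive principal, with strict inequality whenever $\xi_k=\xi_{k+1}$. Then $\rho_1+\dots+\rho_k\le\xi_k$ for all $k$.

**Lemma 4.5.** *Let $h$ be a covering of $\mathrm{root}_i(f)$, with root $r$, into $K_c(\tau)$, where $\tau\in\mathbb E_i$ and $|c|=i$. Let $x\le_2h(r)$ be on the main line, and let its block have bound $D$.*

*(a) There is a covering of $f$ into $F_{c\tau^+}(D)$ that agrees with $h$ wherever $h$ takes values in the block of $x$. It omits the last point unless $x$ is the top.*

*(b) Suppose $u\in U$, the tree $f_u$ contains the last point of $f$, and $h(u)$ is $\le_1$ the top. Then $x$ is not the top, and there is a covering of $f^\circ$ into $F_{c\tau^+}(D)$ that agrees on $f\setminus f_u$ with the covering in (a). If $h(u)$ lies in the block of $x$, it can be chosen to omit the last point.*

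*Proof.* (a) If $r<_2y$, then $x<_2h(y)$, so the requirement on $\lambda$ is met. The block of $x$ without its root is included in $F_{c\tau^+}(D)$. If $x$ is not the top, the run of the larger structure contains a copy of $K_c(\tau)$ above the run of the smaller one. Move the later blocks into this copy.

(b) We have $x<h(u)$, and $h(u)$ is at most the top. If $w<_1u$ in $f$, then $x<_2h(w)\le_1h(u)$. So $h(w)$ lies in the block of $x$ and is $<_1$ its stub. Send the new point of $f^\circ$ to the stub. If $h(u)$ lies in the block, it is $<_1$ the stub and so has $\lambda=i+1$ in $F_{c\tau^+}(D)$. We may then use $h(u)$ instead. ∎

**Lemma 4.6.**

*(a) If $h$ is a covering of a finite forest $f$ into $F_c(A)$, then $v(f)\le A$. If $v(f)=A>0$, then $h$ sends the last point to the last point.*

*(b) If $h$ is a covering of a finite tree $t$ into $K_c(\sigma)$, then $v(t)\le\sigma$. If $v(t)=\sigma$, then $h$ sends the last point to the last point and the head to the top.*

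*Proof.* We use induction on the number of points, simultaneously for all contexts.

Part (a) follows from (b). Let the $k$-th tree $t_k$ of $f$ go to the component with index $\xi_k$. Then $v(t_k)\le\mathrm{end}(\xi_k)$, strictly if $\xi_k=\xi_{k+1}$. Apply $(*)$.

For (b), let $t=\mathrm{root}_i(f)$ have root $r$. We use a side induction on the length of the address of $h(r)$. The level of $\sigma$ is at least $i$, and if it is larger there is nothing to prove. So let it be $i=|c|$. Let $x$ be the root, and $D$ the bound, of the block containing $h(r)$.

If $x\not\le_2h(r)$, then $h$ maps $t$ into a copy of some $K_c(\sigma')$ with $\sigma'<\sigma$. This follows from Lemma 3.2(c) if $\sigma\in\mathbb E_i$, and from $d(\sigma)<\sigma$ otherwise. The side induction gives $v(t)<\sigma$.

So assume $x\le_2h(r)$. If $\sigma\notin\mathbb E_i$, then $h(r)=x$ and $h$ covers $f$ into $F_c(d(\sigma))$. The claim follows from (a) and $v(t)=\Omega_i\omega^{v(f)}$.

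Let $\sigma\in\mathbb E_i$. By the induction hypothesis, $v(f_u)\le\sigma$ for all $u\in U$.

*Case 1: $v(f_u)=\sigma$ for some $u\in U$.* Then $h$ sends the last point of $f_u$ to the last point, and the head of $f_u$ to the top. So $f_u$ contains the last point of $f$, and $u$ is the only such entry. Lemma 4.5(b) and (a) above give $v(f^\circ)\le D\le d(\sigma)$. Thus $t$ continues in $u$, and all claims follow.

*Case 2: $v(f_u)<\sigma$ for all $u\in U$.* Then $v(f)\in H(\sigma)$ by Lemma 4.2. In the first two clauses of Definition 4.1 we get $v(t)<\sigma$. In the third, Lemma 4.5(a) gives $v(f)\le D\le d(\sigma)$, so $v(t)\le\sigma$ by the definition of $N_i$.

Suppose $v(t)=\sigma$. Then $v(f)=d(\sigma)$. By (a) and Lemma 4.5(a), $x$ is the top and $h$ preserves the last point. It remains to show that $h(r)=x$.

Otherwise $h$ maps $t$ into a single component $K_{c\sigma}(\sigma')$ of $F_{c\sigma}(d(\sigma))$, with $\sigma'\le d(\sigma)$ of level $i+1$. Every tree of $f$ has value at most $\sigma'$. If one had value $\sigma'$, its head would be a $<_2$-successor of $r$ and would go to the top of this component. But that top has no $<_2$-predecessor within the component. So all these values are below $\sigma'$, and $v(f)<d(\sigma)$, a contradiction. ∎

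**Theorem 4.7.** *If $f$ is $c$-admissible and $h$ is a covering of $f$ into $F_c(A)$, then $e_f\le h$ pointwise.*

*Proof.* Use induction on the number of points. With the notation of the preceding proof, $(*)$ gives $v(t_1)+\dots+v(t_k)\le\xi_k$. If this inequality is strict, then $e_f<h$ on $t_k$. It remains to treat a tree $t$ covered into $K_c(\sigma)$ with $\sigma=v(t)$, of level $i=|c|$.

Let $r_1,\dots,r_m$ lead from the root of $t$ to its head, so that $t_{r_k}=\mathrm{root}_i(f_k)$ continues in $r_{k+1}$ for $k<m$. By Lemma 4.6, $h(r_m)$ is the top, which is $e_t(r_m)$. The induction hypothesis for $f_m$ in the final block gives $e_t\le h$ on $t_{r_m}$.

Let $k<m$. Then $h(r_k)$ is $<_1$ the top. So it lies in a non-final block, say with root $x_k$, index $\mu_k$ and bound $D_k$, and $x_k\le_2h(r_k)$. Put $B_k=v(f_k^\circ)$. Lemmas 4.5(b) and 4.6 give $B_k\le D_k$, strictly if $h(r_{k+1})$ lies in the same block. By $(*)$,
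$$\omega^{B_1}+\dots+\omega^{B_k}\le\mu_k.$$
The left side is the index of the block into which $e_t$ maps $t_{r_k}\setminus t_{r_{k+1}}$. If the inequality is strict, then $e_t<h$ on this set.

If equality holds, then $e_t(r_k)=x_k\le h(r_k)$. For the other points of this set that $h$ maps into the block of $x_k$, apply the induction hypothesis to the covering of $f_k^\circ$ from Lemma 4.5(b). The remaining points are mapped by $h$ beyond that block. ∎

**Theorem 4.8.** *$\mathcal M$ is isomorphic to $\mathcal R_2{\restriction}1^\infty$.*

*Proof.* We prove the converse of Corollary 3.6. By Theorem 3.9, the result then follows by induction along the recursive definition of $\mathcal R_2$.

By Lemma 4.4 and Theorem 4.7, every point of $\mathcal M$ lies in a finite set $Z$ no point of which is moved down by any covering of $Z$ into $\mathcal M$. Call such a set *incompressible*. Let $a<b$.

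Suppose $\mathcal M{\restriction}a\preceq_{\Sigma_1}\mathcal M{\restriction}b$ but $\mathrm{lh}(a)<b$. Take an incompressible $Z\ni a$, and reflect $Z\cap[a,\mathrm{lh}(a)]$ below $a$ over $Z\cap[0,a)$. No point of $[a,\mathrm{lh}(a)]$ has a $\le_1$-successor beyond that interval. So this map, extended by the identity, is a covering that lowers $a$, which is impossible. Hence $a<_1b$.

Now suppose $\mathcal M{\restriction}a\preceq_{\Sigma_2}\mathcal M{\restriction}b$. We show $a<_2b$ by induction on $b$. If $a\le y<_2b$, then $\mathcal M{\restriction}y\preceq_{\Sigma_1}\mathcal M{\restriction}b$, whence $\mathcal M{\restriction}a\preceq_{\Sigma_2}\mathcal M{\restriction}y$ and $a\le_2y<_2b$. So assume that $b$ has no $<_2$-predecessor in $[a,b)$. We know that $a<_1b$, and we derive a contradiction.

*Case 1: $\mathrm{lh}(b)<\mathrm{lh}(a)$.* Take an incompressible $Z\ni b$. Put $X=Z\cap[0,a)$ and $Y=Z\cap[b,\mathrm{lh}(b)]$. By Corollary 3.6, copies of $Y$ over $X$ are cofinal below $a$. This is a $\Pi_2$ statement, so they are cofinal below $b$. Replace $Y$ by such a copy above $Z\cap[0,b)$.

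This is a covering of $Z$. Relations $w<_1y$ with $w<b$ and $y\in Y$ persist because $\le_1$ respects $\le$. A relation $w<_2y$ of this kind implies $w<_2b$, hence $w\in X$. Finally, $Y$ has no $\le_1$-successors in $Z\setminus Y$. The covering lowers $b$, a contradiction.

*Case 2: $\mathrm{lh}(b)=\mathrm{lh}(a)$.* Take an incompressible $Z\ni a$, and put $Y=Z\cap[a,b)$. No $y\in Y$ has a $<_2$-successor $w\ge b$, since then $y<_1b\le_1w$ and so $y<_2b$.

By $\Sigma_2$-elementarity there is a copy $y\mapsto\tilde y$ of $Y$ below $a$, over $Z\cap[0,a)$, such that $\tilde y$ is $\le_1$ every point of $[\tilde y,a)$ whenever $y<_1b$. Since $a$ is a limit point and $\mathrm{lh}(\tilde y)$ exists, we get $\tilde y<_1a$ for these $y$. If $y\in Y$ and $y<_1w$ with $w\ge b$, it follows that $\tilde y<_1a<_1w$. So replacing $Y$ by its copy is a covering that lowers $a$, a contradiction. ∎

We identify $\mathcal M$ with $\mathcal R_2{\restriction}1^\infty$. By Theorem 3.9, the relations $\le_1$ and $\le_2$ are elementary recursive on terms below $1^\infty$.

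**Corollary 4.9.** *For every respecting forest $P$, the map $e_P$ is an embedding into $\mathcal R_2{\restriction}1^\infty$ that lies pointwise below every covering of $P$ into $\mathcal R_2$. Its range is the unique isominimal realization of $P$, and is closed under $\mathrm{lh}$ and $\mathrm{lh}_2$. The core of $\mathcal R_2$ is $1^\infty$.*

*Proof.* For $x\in\mathcal M$ we have $x\not\le_1\mathrm{lh}(x)+1\in\mathcal M$. So no ordinal below $1^\infty$ is $\le_1$ an ordinal outside $1^\infty$. A covering of $P$ therefore maps an initial sum of the trees of $P$ into $\mathcal M$ and the other trees above $\mathcal M$. Apply Theorem 4.7 to that initial sum, and Lemma 4.3 to $P$. By Lemma 4.4, the ranges of the maps $e_P$ exhaust $1^\infty$. ∎

For example, the pattern $a<_2b$ has value $N_0(\Omega_1,0)=\varepsilon_0$. The top of $K_{()}(\varepsilon_0)$ is preceded by $\omega$ blocks of type $\varepsilon_0$. So the least realization is $\varepsilon_0\omega<_2\varepsilon_0(\omega+1)$, as found in [8].

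A *pattern notation* for $\alpha$ is a pair $(P,p)$ with $e_P(p)=\alpha$.

**Corollary 4.10.** *The map sending $(P,p)$ to the term for $e_P(p)$ is elementary recursive. There is an elementary recursive map assigning to each term $\alpha<1^\infty$ a pattern notation of least cardinality. These maps are mutually inverse order isomorphisms between $T\cap\Omega_1$ and the chosen pattern notations.*

*Proof.* The first assertion follows from Lemma 4.3 and Theorem 3.9. Given $\alpha$, Theorem 3.9 and Lemma 4.4 produce some notation for it. Search the notations of at most that cardinality, and take the first one of least cardinality that denotes $\alpha$. ∎

**Corollary 4.11.** *Over $\mathrm{RCA}_0$, the well-quasi-orderedness of respecting forests under coverings implies that $T\cap\Omega_1$ is well-founded. Hence it is not provable in $\Pi^1_1\text{-CA}_0$.*

*Proof.* Let $P_\alpha$ be the respecting forest of value $\alpha$ given by Lemma 4.4. A covering of $P_\beta$ into $P_\alpha$, composed with $e_{P_\alpha}$, is a covering into $F_{()}(\alpha)$. So $\beta\le\alpha$ by Lemma 4.6. A descending sequence of terms thus yields a bad sequence of forests.

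The lemmas used here concern terms, addresses and finite forests. Their proofs use $\Pi^0_1$-induction on sizes and lengths, and not the well-foundedness of $T$. The last assertion follows because $1^\infty$ is the proof-theoretic ordinal of $\Pi^1_1\text{-CA}_0$. ∎

## 5. Conclusion

Corollaries 4.9–4.11 establish statements 1–4 of the introduction. The reflection properties of $\mathcal M$ come from Lemma 3.3. Their optimality and the isominimal realizations come from Lemma 4.6. Both lemmas use the notation system through the degree function and the operation $N_i$. The collapsing of terms enters only in Theorem 3.9, which identifies addresses with hull notations.
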